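\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hm}{hm}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SDP}{SDP}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\begin{document}

\title{The Limiting Vector Chromatic Number of Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

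\begin{abstract}
We determine the limiting behavior of the vector chromatic number of the \ER{} graph $\calG(n,d/n)$ for every fixed $d$. Up to $o_n(1)$, it is the larger of the vector chromatic number of the shortest odd cycle and a constant $\chi_*(d)$, given by a variational formula on the Poisson Galton--Watson tree. For large $d$ this constant is $1+\frac12\sqrt d+\frac{3}{8\sqrt d}+O(1/d)$. The best previous bounds, due to Banks and Trevisan, were more than $1$ apart. The main step is an entropy argument showing that, on a random graph, the edge correlations of any assignment of unit vectors can be reproduced by a local function of the graph together with a non-backtracking random walk. It also shows that the semidefinite relaxations of maximum cut and minimum bisection converge, and that they have nearly optimal solutions which are computed locally.
\end{abstract}

\tableofcontents

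\section{Introduction}

The random graph $\calG(n,d/n)$ ceases to be $k$-colorable when $d$ is about $2k\log k$ \cite{AN}. Known polynomial-time methods can certify this only once $d$ is of order $k^2$, and it is conjectured that none succeeds below the Kesten--Stigum threshold $(k-1)^2$. The standard certificate is a semidefinite program. This paper finds the limiting value of that program.

Following Karger, Motwani and Sudan \cite{KMS}, the \emph{vector chromatic number} $\chi_v(G)$ of a graph $G=(V,E)$ is the least $\kappa\ge2$ for which there are unit vectors $(v_i)_{i\in V}$ with
\[
\ip{v_i}{v_j}\le-\frac1{\kappa-1}\qquad\text{for all }\{i,j\}\in E.
\]
It is a relative of the Lov\'asz theta function, and $\chi_v(G)>k$ proves that $G$ is not $k$-colorable. An odd cycle of length $g$ has $\chi_v=1+1/\cos(\pi/g)$.

Coja-Oghlan \cite{CO} showed that $\chi_v$ has order $\sqrt d$ on $\calG(n,d/n)$, and Banks, Kleinberg and Moore \cite{BKM} treated random regular graphs. To our knowledge the strongest result for $\calG(n,d/n)$ is that of Banks and Trevisan \cite{BT}: for $d>1$, with probability $1-o_n(1)$ (w.h.p.),
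\begin{equation}\label{eq:BT}
\frac{d^{3/2}}{2d-1}+1-o_n(1)\le\chi_v(G)\le\max\Big\{\frac{d+1}{2\sqrt d}+2,\ 4\Big\}.
\end{equation}
Conditionally on large girth, their upper bound approaches $\frac{d+1}{2\sqrt d}+1$. Even then the two bounds differ, with terms $\frac1{4\sqrt d}$ and $\frac1{2\sqrt d}$ following $1+\frac12\sqrt d$, and they do not show that a limit exists. A similar gap occurs for the minimum bisection relaxation, studied by Montanari and Sen \cite{MS} and by Fan and Montanari \cite{FM}, who asked whether local algorithms solve it. Limiting values are known for programs on random lifts of a fixed structure \cite{MOSW}, and Potechin and Xu \cite{PX} recently found the asymptotics of the theta function of $\calG(n,1/2)$. Neither result covers sparse \ER{} graphs.

Our main theorem closes the gap for every $d$. The constant $\chi_*(d)$ is defined in \eqref{eq:formula} below.

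\begin{theorem}\label{thm:main}
Fix $d>0$. Let $G\sim\calG(n,d/n)$, and let $g$ be the length of its shortest odd cycle, with $g=\infty$ if there is none. Then
\begin{equation}\label{eq:main}
\chi_v(G)-\max\Big\{\chi_*(d),\ 1+\frac1{\cos(\pi/g)}\Big\}\longrightarrow0\qquad\text{in probability}.
\end{equation}
We have $\chi_*(d)=2$ for $d\le1$. For $d>1$ and $N\sim\mathrm{Poisson}(d)$,
\begin{equation}\label{eq:bounds}
1+\sqrt d\;\E\,\frac{N+1}{N+d}\le\chi_*(d)\le1+\frac{d+1}{2\sqrt d},
\end{equation}
and as $d\to\infty$,
\begin{equation}\label{eq:expansion}
\chi_*(d)=1+\frac{\sqrt d}{2}+\frac{3}{8\sqrt d}+O\Big(\frac1d\Big).
\end{equation}
\end{theorem}

The numbers of cycles of lengths $\ell\ge3$ converge to independent Poisson variables with means $d^\ell/2\ell$, so $\chi_v(G)$ converges in distribution for every $d$. The lower bound in \eqref{eq:bounds} is at least the one in \eqref{eq:BT}, and exceeds $3$ when $d\ge15$. In that range $\chi_v(G)\to\chi_*(d)$ in probability. For $d\le13$ we have $\chi_*(d)<3$, and the limit is random because it depends on whether $G$ contains a triangle.

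\section{Roadmap and Results}

We will mostly work with $\tau(G)=1/(\chi_v(G)-1)$. This is the largest $t\le1$ for which some unit vectors have inner product at most $-t$ across every edge.

An \emph{allocation} on a graph is a family of numbers $p_{ij}\ge0$, one for each directed edge, such that
\[
\sum_{j\sim i}p_{ij}\le1\qquad\text{and}\qquad p_{ij}+p_{ji}\le1.
\]
Its \emph{strength} on the edge $\{i,j\}$ is $\sigma_{ij}=\sigma(p_{ij},p_{ji})$, where
\[
\sigma(p,q)=\sqrt{p(1-q)}+\sqrt{q(1-p)}.
\]
This expression comes from \cite{BT}. There $p_{ij}$ is the law of the first step of a non-backtracking walk, and the walk is turned into unit vectors with inner products close to $-\sigma_{ij}$. Banks and Trevisan take the walk given by a Perron eigenvector. We optimize over all allocations and add one more ingredient.

Let $T$ be the Galton--Watson tree with $\mathrm{Poisson}(d)$ offspring and root $o$. A \emph{vertex rule} is a measurable function $f_i=f(T,i)$ of the isomorphism class of a rooted tree. An \emph{edge rule} $p_{ij}=p(T,i,j)$ is defined in the same way for a tree with a distinguished directed edge. A \emph{scheme} consists of a vertex rule $f$ with values in the unit ball of some $\bbR^k$ and an edge rule $p$ which is almost surely an allocation. Put
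\[
r_i=\sqrt{1-|f_i|^2},\qquad \val_{ij}=r_ir_j\sigma_{ij}-\ip{f_i}{f_j}.
\]
The constant in Theorem \ref{thm:main} is
\begin{equation}\label{eq:formula}
\chi_*(d)=1+\frac1{\tau_*(d)},\qquad
\tau_*(d)=\sup\Big\{t:\ \inf_{\text{schemes}}\E\sum_{j\sim o}(t-\val_{oj})_+=0\Big\}.
\end{equation}

Theorem \ref{thm:main} rests on two results. The first says that on a random graph nothing does better than a scheme. We call a deterministic sequence of graphs \emph{typical} if it has a countable list of properties, given in \S\ref{sub:entropy}, each of which $\calG(n,d/n)$ has w.h.p.

\begin{theorem}\label{thm:structure}
Let $(G_n)$ be typical, and let $u^{(n)}$ assign a unit vector in $\bbR^k$ to each vertex of $G_n$. Suppose that these labeled graphs converge locally to $(T,u)$. Then there is a scheme with $f_o=\E[u_o\mid T]$ such that, almost surely, for all $j\sim o$,
\[
\big|\,\E[\ip{u_o}{u_j}\mid T]-\ip{f_o}{f_j}\,\big|\le r_or_j\sigma_{oj}.
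\]
\end{theorem}

To prove this, we add a small multiple of $u^{(n)}$ to a Gaussian field on $G_n$. The translation does not change the entropy of the field. On the other hand, a first moment argument bounds the entropy by a function of the local statistics, and the bound is an equality before translation. Its second derivative must therefore be nonnegative, and this is exactly the dual form of the theorem.

First moment entropy bounds of this kind are due to Bordenave and Caputo \cite{BC}, Backhausz and Szegedy \cite{BS1}, and Backhausz, Bordenave and Szegedy \cite{BBS}. Combining them with Gaussian perturbations is an idea from \cite{BS2}, where it is used to show that almost eigenvectors are Gaussian; see also \cite{DM}. Our use of it resembles the detection of outlying eigenvalues by spherical integrals \cite{GH}.

The second result is deterministic. For $x,y\ge0$ and $0\le c\le1$, let
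\[
\psi_c(x,y)=\tfrac12\Big(x+y-\sqrt{(x+y)^2-4c^2xy}\Big),\qquad\hm(x,y)=\frac{2xy}{x+y},
\]
with $\hm(0,0)=0$. The \emph{harmonic degree} of a finite graph with adjacency matrix $A$ is the supremum of $\sum_{i,j}A_{ij}\hm(x_i,x_j)/\sum_ix_i$ over nonzero $x\ge0$. For a regular graph it is the degree.

\begin{theorem}\label{thm:upper}
Let $H$ be a finite graph of girth at least $2m+2$, and let $0\le t\le 1$. If
\[
\sum_{\{i,j\}\in E(H)}\psi_t(x_i,x_j)\le\sum_ix_i\qquad\text{for all }x\ge0,
\]
then $\tau(H)\ge(1-1/m)t$. In particular, if $H$ has harmonic degree at most $Q$, where $Q\ge2$, then
\[
\tau(H)\ge(1-1/m)\frac{2\sqrt{Q-1}}{Q}.
\]
\end{theorem}

After its vertices of very high degree are removed, $\calG(n,d/n)$ has harmonic degree at most $d+\frac12+O(d^{-1/2})$. This gives the upper bound in \eqref{eq:expansion}.

There are two corollaries. The first locates the refutation threshold of the program, which \eqref{eq:BT} leaves in a window of width of order $k$.

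\begin{corollary}\label{cor:threshold}
There is a constant $C$ such that, for all large $k$, w.h.p.\ $\chi_v(G)>k$ if $d>4(k-1)^2-\frac32+\frac Ck$, and w.h.p.\ $\chi_v(G)<k$ if $d<4(k-1)^2-\frac32-\frac Ck$.
\end{corollary}

For the second, let $J$ be the all-ones matrix, and set
\[
\SDP_-(G)=\max_P\ip{-A}{P},\qquad\SDP_+(G)=\max_P\ip{A-\tfrac dnJ}{P},
\]
where $P\succeq0$ has unit diagonal. The Goemans--Williamson relaxation of maximum cut has value $\frac12|E|+\frac14\SDP_-$, and $\SDP_+$ is the bisection relaxation of \cite{MS,FM}.

\begin{corollary}\label{cor:sdp}
For every $d>0$, in probability,
\begin{align*}
\tfrac1n\SDP_-(G)&\to\sup_{\text{schemes}}\ \E\sum_{j\sim o}\big(r_or_j\sigma_{oj}-\ip{f_o}{f_j}\big),\\
\tfrac1n\SDP_+(G)&\to\sup_{\text{schemes}}\Big[\E\sum_{j\sim o}\big(r_or_j\sigma_{oj}+\ip{f_o}{f_j}\big)-d\,|\E f_o|^2\Big].
\end{align*}
For each $\epsilon>0$, both programs are w.h.p.\ solved to within $\epsilon n$ by vectors which each vertex computes from a ball of bounded radius.
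\end{corollary}

This answers the question of Fan and Montanari for \ER{} graphs, with one qualification. Their local algorithms output scalars, and to put our vectors in that form the vertices must share one Gaussian vector in $\bbR^k$, along which $f$ is projected.

After preliminaries in \S\ref{sub:prelim}, we prove Theorems \ref{thm:structure} and \ref{thm:upper} in \S\ref{sub:entropy} and \S\ref{sub:walk}, Theorem \ref{thm:main} in \S\ref{sub:main}, and the corollaries in \S\ref{sub:cor}.

\subsection{Optimality and Load Balancing}

Banks and Trevisan asked whether their large-girth bound $1+\frac{\rho+1}{2\sqrt\rho}$, where $\rho$ is the non-backtracking spectral radius, has a converse that applies to random graphs. For \ER{} graphs $\rho\approx d$, so \eqref{eq:expansion} shows that it does not when $d$ is large. The bound is too high by about $\frac1{8\sqrt d}$.

Formula \eqref{eq:formula} is exact, but we have no closed form for it. If we write $p_{ij}=\sin^2\alpha_{ij}$, then $\sigma_{ij}=\sin(\alpha_{ij}+\alpha_{ji})$. Schemes with $f=0$ therefore solve a load balancing problem: each edge divides an angle $\beta$ between its endpoints, and each vertex must keep $\sum_j\sin^2\alpha_{ij}\le1$. This is a nonlinear version of the problem studied in \cite{Hajek,AS}. Our proof of \eqref{eq:expansion} uses only allocations, but we have not been able to remove $f$ from the exact formula.

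\begin{question}
Is $\tau_*(d)$ unchanged if only schemes with $f=0$ are allowed?
\end{question}

\section{Proofs}

\subsection{Notation and Preliminaries on Allocations}\label{sub:prelim}

We write $d_i$ for the degree of $i$, and $B_R(S)$ for the set of vertices within distance $R$ of $S$. The \emph{edge measure} is the measure $F\mapsto\E\sum_{j\sim o}F(T,o,j)$. It has mass $d$ and is invariant under exchanging $o$ and $j$. For a quantity attached to the root edge, conditioning on $T$ means conditioning on $(T,o,j)$ under this measure. For a quantity attached to $o$ alone this is the same as conditioning on $(T,o)$, as one sees by summing a test function over $j$.

Define the \emph{colors} of the vertices of a graph recursively: $a^0_i$ is constant, and $a_i^{R+1}$ consists of $a_i^R$ and the multiset $\{a^R_j:j\sim i\}$. Thus $a_i^R$ records the ball of radius $R$ around $i$ in the universal cover. A rule is \emph{local} if it is a function of $a_i^R$, or of $(a_i^R,a_j^R)$, for some $R$. Local rules can be evaluated on any graph.

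By martingale convergence, every bounded rule is an almost everywhere limit of local rules with the same bound. Every scheme is likewise a limit of local schemes in which $p$ is an allocation on every graph: take conditional expectations, and then divide $p_{ij}$ by $\max\{1,\sum_{\ell}p_{i\ell},p_{ij}+p_{ji}\}$.

We use three standard facts about $G\sim\calG(n,d/n)$.
\begin{enumerate}
\item[(F1)] $G$ converges locally in probability to $T$, and $2|E|/n\to d$. Hence sums of bounded local functions over vertices or directed edges, divided by $n$, converge to the corresponding expectations.
\item[(F2)] For $0<\eta\le1$, w.h.p.\ every set $U$ of at most $(10d+10)^{-2/\eta}n$ vertices spans at most $(1+\eta)|U|$ edges. (The union bound over sets of size $s$ is at most $[e(ed/2)^{1+\eta}(s/n)^\eta]^s$.)
\item[(F3)] Fix $L$ and $R$, and let $Z$ be the set of vertices on cycles of length at most $L$. Then $\bbP(Z=\emptyset)$ has a positive limit, $\E|B_R(Z)|=O(1)$, and w.h.p.\ every component of $G[B_R(Z)]$ has exactly one cycle.
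\end{enumerate}

For $0\le c\le1$ let $K_c=\{(p,q):p,q\ge0,\ p+q\le1,\ \sigma(p,q)\ge c\}$. This set is compact, and it is convex because $\sigma$ is concave.

\begin{lemma}\label{lem:psi}
Let $x,y\ge0$ and $0\le c\le1$.
\begin{enumerate}
\item[(a)] $\psi_c(x,y)=\min\{px+qy:(p,q)\in K_c\}$.
\item[(b)] $\psi_c(x,y)\le c^2\min\{x,y\}$ and $\psi_c(x,y)\le(1-\sqrt{1-c^2})\hm(x,y)$.
\item[(c)] Suppose $c<1$. Put $\theta=\psi_c(x,y)/(c\sqrt{xy})$, or $\theta=0$ if $cxy=0$. Then $0\le\theta\le c$ and
\[
\psi_c(x,y)=\frac{2c\theta\sqrt{xy}-\theta^2(x+y)}{1-\theta^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $c=\sin\beta$ with $0\le\beta\le\pi/2$. In (a) it suffices to consider $p=\sin^2\alpha$ and $q=\sin^2(\beta-\alpha)$ with $0\le\alpha\le\beta$. Then
\[
px+qy=\tfrac12(x+y)-\tfrac12\operatorname{Re}\big[e^{-2\mathrm i\alpha}(x+ye^{2\mathrm i\beta})\big].
\]
The argument of $x+ye^{2\mathrm i\beta}$ lies in $[0,2\beta]$, and its squared modulus is $(x+y)^2-4c^2xy$. This proves (a). The first bound in (b) follows because $(c^2,0)$ and $(0,c^2)$ lie in $K_c$. The second follows from
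\[
\psi_c(x,y)=\frac{2c^2xy}{x+y+\sqrt{(x+y)^2-4c^2xy}}
\]
and $4xy\le(x+y)^2$. In (c), the bound on $\theta$ follows from (b), and the identity follows from $\psi_c(x+y-\psi_c)=c^2xy$.
\end{proof}

\begin{lemma}\label{lem:hall}
Let $c_{oj}=c_{jo}\in[0,1]$ be an edge rule. Suppose that every vertex rule $x$ with values in $[0,1]$ satisfies
\begin{equation}\label{eq:hall}
\tfrac12\E\sum_{j\sim o}\psi_{c_{oj}}(x_o,x_j)\le\E x_o.
\end{equation}
Then some edge rule is almost surely an allocation with $\sigma_{oj}\ge c_{oj}$. The same holds on a finite graph, with a uniform root and arbitrary functions in place of rules.
\end{lemma}

\begin{proof}
The edge rules $p$ with $(p_{oj},p_{jo})\in K_{c_{oj}}$ form a convex, weakly compact subset of $L^2$ of the edge measure. Consider
\[
\Lambda(p,x)=\E\Big[x_o\Big(\sum_{j\sim o}p_{oj}-1\Big)\Big]=\tfrac12\E\sum_{j\sim o}(p_{oj}x_o+p_{jo}x_j)-\E x_o.
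\]
It is affine in each variable and weakly continuous in $p$. Given $x$, choose on each edge the minimizer in Lemma \ref{lem:psi}(a) nearest to the origin. This choice is measurable and consistent under reversing the edge, so $\min_p\Lambda(p,x)\le0$ by \eqref{eq:hall}. The minimax theorem gives a single $p$ with $\Lambda(p,x)\le0$ for all $x$. This means that $\sum_jp_{oj}\le1$ almost surely.
\end{proof}

\subsection{Theorem \ref{thm:structure}: Entropy and a Gaussian Field}\label{sub:entropy}

We write $\KL$ for relative entropy, $\Ent$ for Shannon entropy and $h$ for differential entropy. For a joint law $\nu$ of two variables, $I(\nu)$ is their mutual information.

Fix $R\ge1$, a finite set $\calA$ of colors of depth $R$, and a probability measure $\pi$ with full support on a finite alphabet. Let $y$ label the vertices of a graph by letters. For $a\in\calA$, let $n_a$ be the number of vertices of color $a$, and let $\mu_a$ be the empirical law of their labels. For $a,b\in\calA$, let $e_{ab}$ be the number of directed edges from color $a$ to color $b$, and let $\nu_{ab}$ be the empirical law of the pairs of labels on them. Set
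\[
\mathcal I(y)=\sum_{a\in\calA}n_a\KL(\mu_a\|\pi)+\tfrac12\sum_{a,b\in\calA}e_{ab}I(\nu_{ab}).
\]
The next lemma is a version of the first moment bounds of \cite{BC,BBS}. The configuration model built on colors also appears in \cite{PM}.

\begin{lemma}\label{lem:count}
For $G\sim\calG(n,d/n)$, w.h.p.\ $\sum_y\pi^{\otimes n}(y)e^{\mathcal I(y)}\le n^{O(1)}$, where the exponent depends only on $\calA$ and $\pi$.
\end{lemma}

\begin{proof}
Condition on the colors $(a_i^{R+1})_{i\in V}$. They specify a partition of $V$ by colors of depth $R$, and the number of neighbors that each vertex has in each class. Conversely, any graph with these neighbor counts has the same colors at depths $0,1,\dots,R+1$, by induction on the depth. All such graphs have the same number of edges. So the conditional law of $G$ is uniform, and the subgraphs $G_{ab}$ between the different unordered pairs of classes are independent uniform simple graphs with prescribed degrees.

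For $a,b\in\calA$ these degrees are bounded, since a color determines the degree. A uniform pairing of half-edges with bounded degrees, bipartite or not, is simple with probability bounded below, provided that a simple pairing exists \cite{Janson}. At the cost of a constant factor we may therefore sample each $G_{ab}$ by pairing.

Fix $y$ and write $M=e_{ab}$. The marginals $\nu',\nu''$ of $\nu_{ab}$ do not depend on the pairing. If $a\ne b$, the probability that $\nu_{ab}=\nu$ is the ratio of multinomial coefficients
\[
\binom{M}{M\nu}\Big/\binom{M}{M\nu'}\binom{M}{M\nu''}\le n^{O(1)}e^{-MI(\nu)}.
\]
If $a=b$, order the $M$ half-edges at random and pair them consecutively. Their labels form a uniform choice among $\binom M{M\nu'}$ sequences. At most $n^{O(1)}e^{M\Ent(\nu)/2}$ of these sequences have symmetrized pair law $\nu$, because symmetrizing does not decrease entropy. So the probability that $\nu_{aa}=\nu$ is at most $n^{O(1)}e^{-MI(\nu)/2}$.

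There are polynomially many possible laws $\nu$. Hence the exponential of the second sum in $\mathcal I(y)$ has conditional expectation $n^{O(1)}$, uniformly in $y$. The first sum is fixed by the conditioning, and by the method of types its exponential has average $n^{O(1)}$ under $\pi^{\otimes n}$. Markov's inequality completes the proof.
\end{proof}

Let $\gamma$ be the standard Gaussian measure. Partition $\bbR$ into the dyadic intervals of length $2^{-\ell}$ in $[-\ell,\ell)$ and the two remaining half-lines, and let $\pi_\ell$ be the law that $\gamma$ induces on the cells. A deterministic sequence $(G_n)$, indexed by an infinite set of sizes $n$, is \emph{typical} if it satisfies (F1) and if, for all $R$, $\calA$ and $\ell$,
\[
\log\sum_y\pi_\ell^{\otimes n}(y)e^{\mathcal I(y)}\le o(n).
\]
These are countably many conditions. By a diagonal argument, \emph{any sequence of events whose probabilities under $\calG(n,d/n)$ do not tend to zero contains a typical sequence.}

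Now take the setting of Theorem \ref{thm:structure}, and define the conditional covariances
\[
C_{oo}=1-|f_o|^2=r_o^2,\qquad C_{oj}=\E[\ip{u_o}{u_j}\mid T]-\ip{f_o}{f_j}.
\]

\begin{lemma}\label{lem:gauss}
Let $M$ be a symmetric matrix supported on the diagonal and the edges, whose entries are bounded local rules. Suppose that its off-diagonal entries vanish at vertices of degree greater than some $\Delta$, and that almost surely $M\succeq\epsilon\,\Id$ on $\ell^2(T)$, for a fixed $\epsilon>0$. Then
\[
\E(MC)_{oo}=\E\Big[M_{oo}C_{oo}+\sum_{j\sim o}M_{oj}C_{oj}\Big]\ge0.
\]
\end{lemma}

\begin{proof}
Since $C$ is a sum over the coordinates of $u$, we may assume that $u$ is scalar with values in $[-1,1]$ and that $C$ is its conditional covariance.

\emph{Step 1: the field.} Let $M_n$ be the matrix obtained by evaluating the rules on $G_n$. The norms of $M$ and $M_n$ are bounded by a constant $L$. Put $\varphi(\lambda)=1/\max\{\lambda,\epsilon\}$, and define
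\[
\Gamma_n=\varphi(M_n),\qquad\Gamma=\varphi(M)=M^{-1}.
\]
Note that we do not assume $M_n\succeq0$. Fix $\delta\ge0$, and let $Y^{(n)}=X^{(n)}+\delta u^{(n)}$, where $X^{(n)}$ is a centered Gaussian vector with covariance $\Gamma_n$. Similarly, let $Y=X+\delta u$, where $X$ is centered Gaussian with covariance $\Gamma$, conditionally on $(T,u)$.

Approximate $\varphi$ and $\log\varphi$ uniformly on $[-L,L]$ by polynomials. An entry of a polynomial in $M_n$ depends only on a ball of bounded radius. Local convergence therefore gives
\begin{equation}\label{eq:logdet}
\tfrac1nh(Y^{(n)})=\tfrac1{2n}\log\det(2\pi e\,\Gamma_n)\to\tfrac12\E(\log2\pi e\,\Gamma)_{oo},
\qquad\tfrac1n\E|Y^{(n)}|^2\to\E Y_o^2.
\end{equation}
For the same reason, if $F$ is bounded and Lipschitz and $a,b$ are colors, then the mean of
\[
\frac1n\sum_{i\sim j:\ a_i^R=a,\ a_j^R=b}F(Y^{(n)}_i,Y^{(n)}_j)
\]
converges to its analogue on $T$. This sum is an $O(n^{-1/2})$-Lipschitz function of $X^{(n)}$, and $\|\Gamma_n\|\le1/\epsilon$, so its variance is $O(1/n)$ by the Gaussian Poincar\'e inequality. The same holds for vertex averages. Thus the empirical laws of $Y^{(n)}$ on each color and each pair of colors converge in probability to the corresponding conditional laws of $Y$. These laws have densities.

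\emph{Step 2: the entropy inequality.} Write $[Y]$ for the cell of $Y$ in the $\ell$th partition. Data processing, the Gibbs variational principle and typicality give
\[
\KL(Y^{(n)}\|\gamma^{\otimes n})\ge\KL([Y^{(n)}]\|\pi_\ell^{\otimes n})\ge\E\,\mathcal I([Y^{(n)}])-o(n).
\]
Divide by $n$ and let $n\to\infty$, using Step 1. Then take three further limits in turn. Let $\calA$ exhaust the colors, by monotone convergence. Let $R\to\infty$, by martingale convergence of conditional laws on a finite alphabet. Let $\ell\to\infty$, by monotone convergence again. We obtain
\[
\liminf_n\tfrac1n\KL(Y^{(n)}\|\gamma^{\otimes n})\ge\E\KL_T(Y_o\|\gamma)+\tfrac12\E\sum_{j\sim o}I_T(Y_o;Y_j),
\]
where the subscript $T$ indicates a functional of the conditional law given $T$. Now write both sides in terms of differential entropies. By \eqref{eq:logdet} the second moments cancel, leaving
\begin{equation}\label{eq:entropy}
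\tfrac12\E(\log2\pi e\,\Gamma)_{oo}\le\Sigma(\delta):=\E\Big[(1-d_o)h_T(Y_o)+\tfrac12\sum_{j\sim o}h_T(Y_o,Y_j)\Big].
\end{equation}

\emph{Step 3: equality at $\delta=0$.} For a symmetric kernel $K$ given by bounded rules, let $K_{[oj]}$ be its $2\times2$ block on $\{o,j\}$. We claim that
\begin{equation}\label{eq:bethe}
\E\Big[(1-d_o)\frac{K_{oo}}{\Gamma_{oo}}+\tfrac12\sum_{j\sim o}\tr\big(\Gamma_{[oj]}^{-1}K_{[oj]}\big)\Big]=\E(MK)_{oo}.
\end{equation}
Indeed, restrict $M$ to the component of $j$ in $T-o$, and let $\zeta_j$ be the $(j,j)$ entry of the inverse. Schur complements give
\[
\frac1{\Gamma_{oo}}=M_{oo}-\sum_{j\sim o}M_{oj}^2\zeta_j,\qquad
(\Gamma_{[oj]}^{-1})_{oo}=\frac1{\Gamma_{oo}}+M_{oj}^2\zeta_j,\qquad
(\Gamma_{[oj]}^{-1})_{oj}=M_{oj}.
\]
By the symmetry of the edge measure, we may replace half the trace in \eqref{eq:bethe} by $(\Gamma_{[oj]}^{-1})_{oo}K_{oo}+M_{oj}K_{oj}$. The total coefficient of $K_{oo}$ is then $M_{oo}$, which proves the claim.

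Next replace $M$ by $M+z\,\Id$ for $z\ge0$, so that $\partial_z\Gamma=-\Gamma^2$. We have
\[
2\Sigma(0)=\log2\pi e+\E\Big[(1-d_o)\log\Gamma_{oo}+\tfrac12\sum_{j\sim o}\log\det\Gamma_{[oj]}\Big].
\]
By \eqref{eq:bethe} with $K=-\Gamma^2$, the derivative of this expression in $z$ is $-\E\Gamma_{oo}$. That is also the derivative of $\E(\log2\pi e\,\Gamma)_{oo}$. Both quantities are $\log(2\pi e/z)+o(1)$ as $z\to\infty$, so they agree for all $z\ge0$. Hence \eqref{eq:entropy} says that $\Sigma(\delta)\ge\Sigma(0)$.

\emph{Step 4: the second derivative.} Let $W$ be a standard Gaussian vector and $U$ an independent, bounded, centered vector. Computing their mutual information in two ways gives
\[
h(W+\delta U)-h(W)=\tfrac{\delta^2}2\E|U|^2-\KL(W+\delta U\|W).
\]
If $U'$ is an independent copy of $U$, the $\chi^2$ bound shows that the last term is at most $\log\E e^{\delta^2\ip U{U'}}=O(\delta^4)$. We apply this conditionally on $T$, after centering $u$ and making a linear change of variables. The eigenvalues of $\Gamma_{oo}$ and $\Gamma_{[oj]}$ lie in $[1/L,1/\epsilon]$, so the errors are uniform. Using \eqref{eq:bethe} with $K=C$, we get
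\[
\Sigma(\delta)=\Sigma(0)+\tfrac{\delta^2}2\E(MC)_{oo}+O(\delta^4).
\]
Letting $\delta\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $s$ be a bounded local vertex rule, and let $\theta$ be a symmetric local edge rule with $\sup|\theta|<1$ which vanishes at vertices of degree greater than $\Delta$. Consider the following weighted form of the deformed Laplacian of \cite{BT}:
\[
q(z)=\sum_iz_i^2+\sum_{\{i,j\}\in E(T)}\frac{\theta_{ij}^2(z_i^2+z_j^2)-2\theta_{ij}z_iz_j}{1-\theta_{ij}^2}.
\]
Grouping each vertex $j\ne o$ with the edge to its parent $i$ shows that
\[
q(z)=z_o^2+\sum_{j\ne o}\frac{(z_j-\theta_{ij}z_i)^2}{1-\theta_{ij}^2}\ge0.
\]
So Lemma \ref{lem:gauss} applies to the matrix of the form $q((s_iz_i)_i)+\epsilon|z|^2$. Letting $\epsilon\to0$ gives
\begin{equation}\label{eq:dual}
\tfrac12\E\sum_{j\sim o}\frac{2\theta_{oj}s_os_jC_{oj}-\theta_{oj}^2(s_o^2r_o^2+s_j^2r_j^2)}{1-\theta_{oj}^2}\le\E s_o^2r_o^2.
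\end{equation}
By dominated convergence, \eqref{eq:dual} extends to all bounded rules $s$ and all symmetric rules $\theta$ with $\sup|\theta|<1$. It remains true when each $r_i^2$ is replaced by $r_i^2+\eta$, for $\eta>0$.

Since $|C_{oj}|\le r_or_j$, we have
\[
c_{oj}:=\frac{|C_{oj}|}{\sqrt{(r_o^2+\eta)(r_j^2+\eta)}}\le\frac1{1+\eta}.
\]
Given a vertex rule $x$ with values in $[0,1]$, take $s_i=\sqrt{x_i/(r_i^2+\eta)}$. Take $\theta_{oj}$ to have the sign of $C_{oj}$ and the modulus given by Lemma \ref{lem:psi}(c). Then \eqref{eq:dual} becomes \eqref{eq:hall}, and Lemma \ref{lem:hall} supplies an allocation with $\sigma_{oj}\ge c_{oj}$. The sets of such allocations are weakly compact and decrease as $\eta\downarrow0$. Any allocation in their intersection satisfies $|C_{oj}|\le r_or_j\sigma_{oj}$.
\end{proof}

\subsection{Theorem \ref{thm:upper}: From Allocations to Vectors}\label{sub:walk}

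The construction in the next lemma is that of \cite{BT}, which builds on \cite{ST}. We only adapt it to allocations whose weights at a vertex may sum to less than one.

\begin{lemma}\label{lem:walk}
Let $p$ be an allocation on a graph $H$ of girth at least $2m+2$. There are unit vectors $w_i$ with $\ip{w_i}{w_j}=-(1-1/m)\sigma_{ij}$ on every edge.
\end{lemma}

\begin{proof}
Attach a path of $m$ new vertices to each vertex $i$, and give the step into this path the weight $1-\sum_jp_{ij}$. Define a non-backtracking walk $(\xi_s)$ as follows. From its starting vertex $i$ it steps according to $p_{i\cdot}$. After stepping from $j$ to a vertex $k$ of $H$, it moves to $\ell\ne j$ with probability $p_{k\ell}/(1-p_{kj})$. The denominator is positive, because $p_{jk}>0$ and $p_{jk}+p_{kj}\le1$. Once inside an attached path, the walk continues outward. Put
\[
w_i=\frac1{\sqrt m}\sum_{s=1}^m(-1)^s\sum_\ell\sqrt{\bbP_i[\xi_s=\ell]}\;\mathbf e_\ell.
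\]
By the girth assumption, different values of $s$ use different coordinates, so $|w_i|=1$.

Let $i\sim j$. A vertex in the support of both $w_i$ and $w_j$ is at distance $s$ from one endpoint and $s+1$ from the other, for some $1\le s\le m-1$. For the vertices $\ell$ at distance $s$ on the side of $i$,
\[
(1-p_{ij})\,\bbP_j[\xi_{s+1}=\ell]=p_{ji}\,\bbP_i[\xi_s=\ell],\qquad\sum_\ell\bbP_i[\xi_s=\ell]=1-p_{ij}.
\]
They therefore contribute $-\frac1m\sqrt{p_{ji}(1-p_{ij})}$ to the inner product. Summing over $s$ and over both sides proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The first claim follows from Lemmas \ref{lem:hall} and \ref{lem:walk}. For the second, take $t=2\sqrt{Q-1}/Q$. Then $1-\sqrt{1-t^2}=2/Q$, and Lemma \ref{lem:psi}(b) verifies the hypothesis.
\end{proof}

We will also need to repair a vector coloring on a small exceptional set. In \cite{BT} this is done by a version of \L uczak's argument \cite{Luczak}, which adds $1$ to $\chi_v$. A slowly varying partition of unity avoids this loss.

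\begin{lemma}\label{lem:patch}
For every finite graph $H$, vertex set $S$ and integer $R\ge1$,
\[
\tau(H)\ge\cos(\pi/2R)\,\min\{\tau(H-S),\ \tau(H[B_R(S)])\}.
\]
If $H$ has girth at least $2m+2$ and every $U\subseteq B_R(S)$ spans at most $(1+\eta)|U|$ edges, then
\[
\tau(H[B_R(S)])\ge\frac{1-1/m}{\sqrt{1+\eta}}.
\]
\end{lemma}

\begin{proof}
Let $t$ be the minimum, and let $(v_i)$ and $(v_i')$ be optimal vectors for $H-S$ and $H[B_R(S)]$. Put $\alpha_i=\frac\pi2\min\{1,\dist(i,S)/R\}$, and assign to $i$ the unit vector $(\sin\alpha_i)v_i\oplus(\cos\alpha_i)v_i'$. Any undefined vector here has coefficient zero. Across an edge, the inner product is at most $-t\cos(\alpha_i-\alpha_j)\le-t\cos(\pi/2R)$.

For the second claim, integrating over the level sets of $x$ shows that $\sum_{\{i,j\}}\min\{x_i,x_j\}\le(1+\eta)\sum_ix_i$ on $H[B_R(S)]$. Now apply Lemma \ref{lem:psi}(b) and Theorem \ref{thm:upper} with $t=(1+\eta)^{-1/2}$.
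\end{proof}

\subsection{Theorem \ref{thm:main}}\label{sub:main}

We first prove that
\begin{equation}\label{eq:taulimit}
\tau(G)-\min\{\tau_*(d),\cos(\pi/g)\}\to0\qquad\text{in probability}.
\end{equation}
This implies \eqref{eq:main}, since we will see below that $\tau_*(d)>0$.

\paragraph{The upper bound on $\tau(G)$.}
The shortest odd cycle gives $\tau(G)\le\cos(\pi/g)$. Suppose that $\bbP(\tau(G)\ge t)$ does not tend to zero. We must show that $t\le\tau_*(d)$. Choose a typical sequence with $\tau(G_n)\ge t$, and let $(v_i)$ be vectors witnessing this.

Let $\Pi$ be a matrix with $k$ rows and independent standard Gaussian entries, and put $u_i=\Pi v_i/|\Pi v_i|$. By the law of large numbers,
\begin{equation}\label{eq:JL}
\E|\ip{u_i}{u_j}-\ip{v_i}{v_j}|\le\epsilon_k,
\end{equation}
where $\epsilon_k\to0$ depends only on $k$. So for some $\Pi$, the average of $(t+\ip{u_i}{u_j})_+$ over the edges of $G_n$ is at most $\epsilon_k$. By compactness, a subsequence of these labeled graphs converges locally to some $(T,u)$. Theorem \ref{thm:structure} gives a scheme with $\val_{oj}\ge-\E[\ip{u_o}{u_j}\mid T]$. By Jensen's inequality,
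\[
\E\sum_{j\sim o}(t-\val_{oj})_+\le\E\sum_{j\sim o}(t+\ip{u_o}{u_j})_+\le d\,\epsilon_k.
\]
Since $k$ is arbitrary, $t\le\tau_*(d)$.

\paragraph{The lower bound on $\tau(G)$.}
Fix $t<\tau_*(d)$, integers $m$ and $R$, and $0<\eta\le1$. Let $\kappa=(10d+10)^{-2/\eta}$, and choose $K$ with $\bbP(|B_{2R}(o)|>K)<\kappa/4$. By \eqref{eq:formula} and local approximation, there is a local scheme for which the expected number of $j\sim o$ with $\val_{oj}<t$ is less than $\kappa/4K$.

Evaluate this scheme on $G$, and let $S$ be the set of endpoints of edges with $\val_{ij}<t$. If $j\in B_R(i)$ and $|B_R(i)|>K$, then $|B_{2R}(j)|>K$. So by (F1), w.h.p.
\[
|B_R(S)|\le K|S|+\#\{j:|B_{2R}(j)|>K\}\le\kappa n.
\]

Let $Z$ be the set of vertices on cycles of length at most $2m+1$, and let $H=G-Z$. The restriction of $p$ to $H$ is an allocation. With $w_i$ from Lemma \ref{lem:walk}, the unit vectors
\begin{equation}\label{eq:vectors}
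v_i=f_i\oplus r_iw_i
\end{equation}
satisfy $\ip{v_i}{v_j}\le-\val_{ij}+1/m$ on the edges of $H$. Hence $\tau(H-S)\ge t-1/m$. By (F2) and Lemma \ref{lem:patch}, w.h.p.
\[
\tau(H)\ge\cos(\pi/2R)\min\Big\{t-\frac1m,\ \frac{1-1/m}{\sqrt{1+\eta}}\Big\}.
\]
By (F3), w.h.p.\ each component of $G[B_R(Z)]$ has one cycle. Such a component is bipartite or maps homomorphically onto an odd cycle of length at least $g$. A second application of Lemma \ref{lem:patch} therefore gives
\[
\tau(G)\ge\cos(\pi/2R)\min\{\tau(H),\cos(\pi/g)\}.
\]
Taking $m$ and $R$ large, $\eta$ small and $t$ close to $\tau_*(d)$ proves \eqref{eq:taulimit}.

By \eqref{eq:taulimit} and (F3), we can now estimate $\tau_*(d)$ on finite graphs. If $\tau(G)\le t$ w.h.p., then $\tau_*(d)\le t$, because $g$ exceeds any given constant with probability bounded below. If $\tau(G)\ge t$ with probability not tending to zero, then $\tau_*(d)\ge t$.

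\paragraph{The upper bound in \eqref{eq:bounds}.}
Take $f=0$. If $T$ is finite, let $p_{ij}$ be the fraction of its vertices on the side of $j$, so that $\sigma_{ij}=1$. This shows that $\tau_*(d)=1$ for $d\le1$.

If $T$ is infinite, we use the analogue of the walk in \cite{BT}. Let $W_{ij}$ be the limit of $d^{-s}$ times the number of vertices at distance $s$ from $j$ on the side of $j$. Then $\phi_i:=\sum_{\ell\sim i}W_{i\ell}=W_{ij}+dW_{ji}$ for each $j\sim i$, and $\phi_i>0$ by the Kesten--Stigum theorem. The allocation $p_{ij}=W_{ij}/\phi_i$ has
\[
\sigma_{ij}=\frac{\sqrt d}{d+1}\cdot\frac{\phi_i+\phi_j}{\sqrt{\phi_i\phi_j}}\ge\frac{2\sqrt d}{d+1}.
\]

\paragraph{The lower bounds in \eqref{eq:bounds} and \eqref{eq:expansion}.}
Here we use the dual bound of \cite{BT}, with weights that depend on the degrees. Bordenave, Lelarge and Massouli\'e \cite{BLM} proved that for $d>1$, w.h.p.\ the non-backtracking matrix of $G$ has one eigenvalue $d+o_n(1)$, and all others have modulus at most $\sqrt d+o_n(1)$. By the Ihara--Bass identity \cite[Lemma 1]{BT}, it follows that for fixed $z>\sqrt d$, w.h.p.
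\[
(z^2-1)\Id+zA+\operatorname{diag}(d_i)\succeq0.
\]
Pair this matrix with the Gram matrix of the vectors $s_iv_i$, where $(v_i)$ is an optimal vector coloring and $s_i=d_i/(d_i+d-1)$. This gives
\[
z\,\tau(G)\sum_{i,j}A_{ij}s_is_j\le\sum_i(z^2-1+d_i)s_i^2.
\]
Let $b=\E\frac{N+1}{N+d}$, so that $db=\E\frac{N^2}{N+d-1}$. After division by $n$, the sum on the left tends to $db^2$. The right side tends to $db$ as $n\to\infty$ and then $z\downarrow\sqrt d$. Hence $1/\tau_*(d)\ge b\sqrt d$, as claimed. Jensen's inequality gives $b\ge d/(2d-1)$, which recovers the lower bound in \eqref{eq:BT}.

Expanding around $N=d$ gives $\E\frac1{N+d}=\frac1{2d}+\frac1{8d^2}+O(d^{-3})$. Therefore
\[
b=1-(d-1)\,\E\frac1{N+d}=\frac12+\frac3{8d}+O(d^{-2}),
\]
which is the lower bound in \eqref{eq:expansion}.

\paragraph{The upper bound in \eqref{eq:expansion}.}
Let $d$ be large. Let $S$ be the set of vertices of degree greater than $2d$, and form $G'$ by deleting all edges that meet $S$. Write $A'$ and $d_i'$ for its adjacency matrix and degrees. We use the following theorem of Feige and Ofek \cite{FO}, in the form given in \cite{LLV}: w.h.p.\ $\|A'-\E A\|=O(\sqrt d)$, with an absolute constant. In particular, the second largest eigenvalue of $A'$ is at most $\lambda=C\sqrt d$.

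We claim that w.h.p.\ $G'$ has harmonic degree at most $d+\frac12+O(d^{-1/2})$. The matrix $A'-\lambda\Id$ has at most one positive eigenvalue, and its quadratic form is positive on the all-ones vector. The reverse Cauchy--Schwarz inequality for such forms gives
\begin{equation}\label{eq:reverse}
A'\preceq\lambda\Id+\frac{\big((d_i'-\lambda)(d_j'-\lambda)\big)_{i,j}}{\sum_i(d_i'-\lambda)}.
\end{equation}
Let $\omega_i=\max\{d_i',d/2\}-\lambda$, so that $|d_i'-\lambda|\le\omega_i$. In the local limit, $\omega_o$ equals $N-\lambda$ outside an event of probability $e^{-\Omega(d)}$, and so does $d'_o-\lambda$. Hence w.h.p.\ the average $\bar\omega$ of the $\omega_i$ and the average of the $d_i'-\lambda$ are both $d-\lambda+O(e^{-\Omega(d)})$. Moreover, the numbers $z_i=\omega_i/\bar\omega$ lie in $[\frac13,3]$ and satisfy
\begin{equation}\label{eq:moments}
\frac1n\sum_i(z_i-1)^2=\frac1d+O(d^{-3/2}),\qquad\frac1n\sum_i|z_i-1|^3=O(d^{-3/2}).
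\end{equation}

For $x\ge0$, the matrix $(\hm(x_i,x_j))_{i,j}$ has nonnegative entries and diagonal $x$. It is positive semidefinite, because $\hm(x,y)=2\int_0^\infty e^{-s/x}e^{-s/y}\,ds$. Pairing it with \eqref{eq:reverse} gives
\begin{equation}\label{eq:meanfield}
\sum_{i,j}A'_{ij}\hm(x_i,x_j)\le\lambda\sum_ix_i+(1+e^{-\Omega(d)})\,\frac{\bar\omega}n\sum_{i,j}z_iz_j\hm(x_i,x_j).
\end{equation}

To bound the last sum, put $y_i=\sqrt{(1+2v)/z_i-v}$ for a parameter $0\le v\le1/d$. By \eqref{eq:moments} and Taylor expansion,
\[
\frac1n\sum_iz_iy_i=\frac1n\sum_i\sqrt{z_i+v(2z_i-z_i^2)}=1-\frac1{8d}+\frac v2+O(d^{-3/2}).
\]
By continuity we can choose $v=\frac1{4d}+O(d^{-3/2})$ so that this equals $1$. Under the probability weights $z_j/n$, the numbers $y_j$ then have mean $1$ and second moment $1+v$, and hence variance $v$. For every real $a$ we have $\hm(x,y)\le\frac12[(1+a)^2x+(1-a)^2y]$. Taking $a=y_i-y_j$ gives
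\[
\frac1n\sum_{i,j}z_iz_j\hm(x_i,x_j)\le\sum_ix_iz_i\sum_j\frac{z_j}n(1+y_i-y_j)^2=\sum_ix_iz_i(y_i^2+v)=(1+2v)\sum_ix_i.
\]
By \eqref{eq:meanfield}, the harmonic degree of $G'$ is at most $\lambda+(1+e^{-\Omega(d)})(1+2v)\bar\omega$. This is bounded by a deterministic $Q=d+\frac12+O(d^{-1/2})$, proving the claim.

Finally let $R=\lceil d^{3/4}\rceil$. The probability that $T$ has a vertex of degree greater than $2d$ within distance $R$ of its root is at most
\[
\sum_{s\le R}d^s\,\bbP(N\ge2d-1)=e^{-\Omega(d)}.
\]
So w.h.p.\ (F2) applies to $B_R(S)$ with $\eta=1$. For each $m$, the girth of $G$ is at least $2m+2$ with probability bounded below. On that event, Theorem \ref{thm:upper} and Lemma \ref{lem:patch} give
\[
\tau(G)\ge\cos(\pi/2R)\,(1-1/m)\,\frac{2\sqrt{Q-1}}Q.
\]
The same bound therefore holds for $\tau_*(d)$. Letting $m\to\infty$,
\[
\frac1{\tau_*(d)}\le\big(1+O(d^{-3/2})\big)\frac Q{2\sqrt{Q-1}}=\frac{\sqrt d}2+\frac3{8\sqrt d}+O\Big(\frac1d\Big).
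\]
This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Corollaries}\label{sub:cor}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
By \eqref{eq:expansion}, $4(\chi_*(d)-1)^2=d+\frac32+O(d^{-1/2})$. For a suitable $C$, this gives the two claims at $d=4(k-1)^2-\frac32\pm C/k$. The remaining values of $d$ follow because $\chi_v$ does not decrease when edges are added.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sdp}]
For the upper bounds, suppose that $\SDP_\pm(G)\ge tn$ with probability not tending to zero, and choose a typical sequence on which this holds. By \eqref{eq:JL}, there are unit vectors $u_i\in\bbR^k$ whose objective value is at least $(t-O(d\epsilon_k))n$. Pass to a local limit. Then $\frac1n\sum_iu_i\to\E f_o$, and Theorem \ref{thm:structure} bounds the limiting objective by the stated supremum. Now let $k\to\infty$.

For the lower bounds, take a nearly optimal local scheme and a large $m$. Use the vectors \eqref{eq:vectors} on $G-Z$, and a fixed unit vector on $Z$, which meets $o(n)$ edges w.h.p. Each vector depends only on a ball of bounded radius. By (F1), this proves the claim for $\SDP_-$. For $\SDP_+$, omit the signs $(-1)^s$ in Lemma \ref{lem:walk}, so that $\ip{w_i}{w_j}=(1-1/m)\sigma_{ij}$ on edges. The vectors $w_i$ and $w_j$ are orthogonal unless $\dist(i,j)\le2m$, and the expected number of such pairs is $O(n)$. Hence $|\frac1n\sum_iv_i|^2\to|\E f_o|^2$ in probability, which accounts for the term involving $J$.
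\end{proof}

\end{document}
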